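\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bell}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}[1]{\|#1\|}
\newcommand{\Qf}{Q_{\mathit{fin}}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\inflow}{\mathit{in}}
\DeclareMathOperator*{\opt}{opt}

\title{The Complexity of Expected Termination Time in One-Counter
Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of minimizing the expected termination time in
one-counter Markov decision processes at three levels of precision. The value
and an optimal strategy can be approximated up to a relative error $\eps$ in
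time polynomial in the input size and $1/\eps$. Approximation up to an absolute
error, or up to a relative error given in binary, is PSPACE-complete, and the
upper bound extends to one-counter stochastic games. Comparing the value exactly
with a rational threshold is undecidable, and the same holds for optimal
termination probabilities.
\end{abstract}

\section{Introduction}

A \emph{one-counter Markov decision process (OC-MDP)} is a finite-state MDP
whose transitions add $-1$, $0$ or $+1$ to an unbounded counter. Such processes
model, among other things, controlled queues and the consumption of a resource.
A run \emph{terminates} when the counter reaches zero. The \emph{value}
$\val(q(i))$ is the least expected number of steps to termination that the
controller can achieve from control state $q$ and counter value~$i$.

Br\'azdil, Ku\v{c}era, Novotn\'y and Wojtczak~\cite{BKNW} approximated the
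value and an optimal strategy, up to an absolute or relative error, in
exponential time. They also proved that approximation is NP-hard. They remarked
that they could not raise the lower bound to PSPACE, and asked whether their
results extend to games. Piribauer and Baier~\cite{PB} later showed that the
exact threshold problem is at least as hard as the Positivity problem for linear
recurrence sequences, leaving its decidability open. We prove the following.

\begin{itemize}
\item \emph{\bfseries Relative approximation has a fully polynomial scheme.}
  For an OC-MDP $\A$, we compute the value and a randomized strategy with
  relative error $\eps$ in time polynomial in $\size\A$, $\log i$ and $1/\eps$
  (Theorem~\ref{thm:fptas}). This is consistent with the hardness result
  of~\cite{BKNW}, where the relative error is exponentially small.
\item \emph{\bfseries Absolute approximation is PSPACE-complete.}
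  Polynomial space suffices with $i$ and $\eps$ in binary, even for games
  (Theorem~\ref{thm:pspace}). Hardness holds for OC-MDPs with fair coins, $i=1$
  and any fixed absolute error (Theorem~\ref{thm:hard}). It also holds for a
  relative error given in binary, so the dependence on $1/\eps$ above cannot be
  improved to $\log(1/\eps)$ unless P${}={}$PSPACE.
\item \emph{\bfseries The exact problem is undecidable.}
  No algorithm compares $\val(q(1))$ with a given rational, whether the
  inequality is strict or not (Theorem~\ref{thm:undec}), and none finds an
  optimal move. The quantitative termination problem for OC-MDPs, left open
  in~\cite{BBEKW}, is undecidable as well (Corollary~\ref{cor:more}).
\end{itemize}

\noindent
The polynomial scheme (Section~\ref{sec:fptas}) starts from the observation
that a small relative change of the counter causes only a small relative change
of the value. The controller can therefore afford to overestimate the counter by
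a random amount. When this amount has a polynomial mass function, the expected
numbers of visits to configurations become polynomials of low degree in the
counter value. We optimize over such polynomials by the ellipsoid method, one
dyadic range of counter values at a time. For games (Section~\ref{sec:pspace}),
we show that the Bellman inequalities have an almost optimal solution which has
short entries and an affine tail. It can be guessed level by level.

Both lower bounds use the counter as a clock for value iteration. For
PSPACE-hardness (Section~\ref{sec:hard}), the controller announces an
exponentially long computation of bounded width, and each step is audited with
an exponentially small probability. For undecidability
(Section~\ref{sec:undec}), value iteration simulates a counter machine. Such a
simulation adds to all values an offset which depends on the whole computation,
so it is unclear what threshold to compare them with. We let the machine compute
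in advance the discount factor of its next phase. The total offset then
telescopes to a known rational, unless the machine halts.
\smallskip

\noindent
\textbf{Related work:}
Termination probabilities of OC-MDPs were approximated in exponential time
in~\cite{BBEK}, and their threshold problem is Positivity-hard~\cite{PB}.
Verification and synthesis for strategies that are constant on intervals of
counter values are in PSPACE~\cite{AMNR}. G\"oller and Lohrey~\cite{GL} proved
PSPACE-hardness of qualitative problems about terminating in selected states. We
borrow their combination of Chinese remainder representations with serialized
PSPACE computations; what we add is a gap that is only singly exponentially
small, and its transfer to termination time. Balaji et al.~\cite{BKNPS} proved
that exact value iteration with a binary horizon is EXPTIME-complete. The offset
that simulates subtraction comes from their work, where it is adapted
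from~\cite{AKM}. A geometrically distributed initial counter is also used
in~\cite{PB}. Restricting the linear program of an MDP to a small space of
functions is an old idea~\cite{SS}, and our smoothing kernel is the one in
Landau's proof of the Weierstrass approximation theorem. Finally, Guilmant et
al.~\cite{GLMOW} recently showed that optimal strategies for avoiding ruin in
solvency games can be aperiodic. Our construction gives such an example for
termination time, answering another question of~\cite{BKNW}. We leave open
whether the polynomial scheme extends to games, and our undecidability result
does not cover solvency games, which have a single control state.

\section{Preliminaries}

Numbers are encoded in binary, and $\size{\cdot}$ denotes encoding size. We
write $[\varphi]$ for $1$ if $\varphi$ holds and $0$ otherwise.

\begin{definition}
A \emph{one-counter game} $\A$ consists of a finite set $Q$ of states, each of
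which is \emph{stochastic} or belongs to the \emph{controller} or to the
\emph{adversary}, and a set of transitions $(q,d,r)\in Q\times\{-1,0,1\}\times
Q$. Every state has an outgoing transition, and every stochastic state carries a
positive rational distribution on its outgoing transitions. The game is an
\emph{OC-MDP} if the adversary has no states. It is \emph{fair} if every
stochastic state has two transitions, each of probability $1/2$.
\end{definition}

\noindent
We put $n=|Q|$. A transition $(q,d,r)$ leads from the \emph{configuration}
$q(c)$, $c\ge1$, to $r(c+d)$. We call $c$ the \emph{level} of $q(c)$.
\smallskip

\noindent
\textbf{Strategies and Values.}\quad
Strategies may use the history, randomization and private memory. A strategy is
\emph{counterless} if it depends only on the current state. Let $T$ be the
number of steps until level $0$ is reached, with $T=\infty$ if this never
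happens. Then $\val(q(c))=\inf_\sigma\sup_\pi\E^{\sigma,\pi}_{q(c)}T$, where
$\sigma$ and $\pi$ range over strategies of the controller and the adversary.
Clearly $\val(q(c))\ge c$.

Let $\opt_{(q,d,r)}$ denote the average, minimum or maximum over the transitions
leaving $q$, according as $q$ is stochastic, the controller's or the
adversary's. For $c\ge 1$ put
\[
  (\Bell f)(q,c)=1+\opt_{(q,d,r)}f(r,c+d).
\]
A \emph{supersolution} is a function $f$ with values in $[0,\infty]$ such that
$f\ge\Bell f$ on all levels $c\ge1$. A pointwise minimum of supersolutions is a
supersolution. The next lemma is standard.

\begin{lemma}\label{lem:bellman}
\begin{enumerate}
\item[(a)] If $f$ is a supersolution and $\sigma$ always moves to a successor
  minimizing $f$, then $\E^{\sigma,\pi}_{q(c)}T\le f(q,c)$ for every $\pi$.
\item[(b)] $\val=\Bell\val$ on levels $c\geq 1$. Hence some memoryless
  deterministic strategy of the controller is optimal in all configurations.
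\item[(c)] If $f(q,c)=g_qc+b_q$ with all $b_q\le0$, and $f\le\Bell f$ on levels
  $c\geq1$, then $f\le\val$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_t$ be the configuration at time $\min(T,t)$. In (a), the expectation of
$\min(T,t)+f(X_t)$ does not increase with $t$. For (b), the values of the
payoffs $\min(T,t)$ increase to a fixed point $f\le\val$ of $\Bell$, because
branching is finite; and $\val\le f$ by (a). In (c), let the adversary maximize
$f$. Then $f(q,c)\le\E T+O(c+t)\,\mathbb{P}(T>t)$, and the last term tends to
$0$ if $\E T<\infty$. \qed
\end{proof}

\noindent
\textbf{Descending One Level.}\quad
For $y\in[0,\infty]^Q$, let $\Psi(y)_q$ be the value of $q(1)$ when terminating
in state $r$ costs an additional $y_r$. The map $\Psi$ is monotone, commutes
with adding a constant, and satisfies $\Psi(\rho y)\le\rho\Psi(y)$ for
$\rho\ge1$. The counter cannot skip a level, so the vectors
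$\val_c=(\val(q(c)))_{q\in Q}$ satisfy
\begin{equation}\label{eq:psi}
  \val_{c+1}=\Psi(\val_c).
\end{equation}
In particular, $\val_c\le\val_{c+1}$. Let $\Qf$ be the set of states whose value
is finite on every level. Let $\A'$ be obtained by deleting all other states and
the transitions into them. Part (a) below is due to~\cite{BKNW} for OC-MDPs.

\begin{lemma}\label{lem:fin}
\begin{enumerate}
\item[(a)] If $q\notin\Qf$ and $c\ge n$, then $\val(q(c))=\infty$.
\item[(b)] In $\A'$ every state keeps a transition, and only the controller's
  states lose any. The value $V$ of $\A'$ is finite. For $q\in\Qf$ and $c\geq0$
  we have $\val(q(c))\le V(q(c))\le\val(q(c+n))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set of finite coordinates of $\Psi(y)$ depends only on that of $y$. By
\eqref{eq:psi}, the sets of finite coordinates of $\val_c$ thus decrease
strictly until they become constant, which gives (a). The first claim of (b)
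follows from (a) and the equation $\val=\Bell\val$ on level $n+1$. Restricting
the controller gives $\val\le V$. By (a), $(q,c)\mapsto\val(q(c+n))$ is a
supersolution for $\A'$, which gives the last inequality. \qed
\end{proof}

\section{Upper Bounds}

This section proves the following two theorems.

\begin{theorem}\label{thm:fptas}
Let $\A$ be an OC-MDP, $q(i)$ a configuration of finite value with $i\geq 1$,
and $1/\eps$ a positive integer. In time polynomial in $\size\A$, $\log i$ and
$1/\eps$, one can compute a rational $\nu$ and a strategy $\sigma$ such that
\[
  \val(q(i))\ \le\ \E^\sigma_{q(i)}T\ \le\ \nu\ \le\ (1+\eps)\val(q(i)).
\]
The strategy is a program with access to rationally biased coins. Its memory and
its time per move obey the same polynomial bound.
\end{theorem}

\begin{theorem}\label{thm:pspace}
Let $\A$ be a one-counter game, $q(i)$ a configuration, and $\eps>0$. In space
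polynomial in $\size\A$, $\log i$ and $\size\eps$, one can decide whether
$\val(q(i))$ is finite and, if it is, compute a rational $\nu$ with
$\val(q(i))\le\nu\le\val(q(i))+\eps$. Moreover, a memoryless deterministic
strategy whose moves are computable in polynomial space guarantees expected
termination time at most $\nu$ from $q(i)$.
\end{theorem}

\subsection{Relative Error in Polynomial Time}\label{sec:fptas}

Here $\A$ is an OC-MDP. For very large counter values we rely on the following
result, in which $g_q$ is the number $1/|t_q|$ of~\cite{BKNW}.

\begin{fact}[{\cite[Section~3.2]{BKNW}}]\label{fact:top}
Finiteness of $\val(q(i))$ is decidable in polynomial time. In polynomial time
one can also compute $\Qf$, rationals $g_q\ge1$, a positive integer $B$ and a
counterless strategy $\sigma_\infty$ such that for all $q\in\Qf$,
\[
  \E^{\sigma_\infty}_{q(c)}T\le g_qc+B\quad(c\ge0),\qquad
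  \val(q(c))\ge g_qc-B\quad(c\ge n).
\]
\end{fact}

\noindent
We apply this fact to $\A'$ and enlarge $B$ so that also $V(q(c))\le Bc$ for all
$c\ge1$. Put $N=2n\lceil\log_2(4B)\rceil$, which is polynomial in $\size\A$.

\begin{lemma}\label{lem:smooth}
For $q\in\Qf$, $c\ge1$ and $s\ge0$ we have $V(q(c+s))\le e^{Ns/c}\,V(q(c))$.
\end{lemma}
\begin{proof}
Let $\rho_c=\max_qV(q(c+1))/V(q(c))\geq 1$. By \eqref{eq:psi} for $\A'$,
$V_{c+2}=\Psi(V_{c+1})\le\Psi(\rho_cV_c)\le\rho_cV_{c+1}$. So $\rho_c$ is
non-increasing in $c$. A maximum of ratios that are all at least $1$ is at most
their product. Hence
\[
  \rho_c^{\,c/2}\le\prod_{j=\lceil c/2\rceil}^{c}\rho_j
  \le\prod_{q\in\Qf}\frac{V(q(c+1))}{V(q(\lceil c/2\rceil))}
  \le\Bigl(\frac{B(c+1)}{c/2}\Bigr)^{n}\le(4B)^n .
\]
Thus $\rho_j\le\rho_c\le e^{N/c}$ for all $j\ge c$. \qed
\end{proof}

An \emph{$H$-plan} consists of a strategy $\sigma_q$ in $\A'$ and an integer
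$a_q$ for each $q\in\Qf$, such that $\E^{\sigma_q}_{q(c)}T\le a_q$ for all
$c\le H$. It has \emph{quality} $\beta\geq 1$ if $a_q\le\beta V(q(H))$ for
all~$q$.

\begin{proposition}\label{prop:halve}
Let $1/\eta\ge2$ and $H\ge4N/\eta$ be integers. From a $2H$-plan of quality
$\beta\le2$ one can compute an $H$-plan of quality $e^{3\eta}\beta$, in time
polynomial in $\size\A$, $\log H$ and $1/\eta$. The computation reads only the
old numbers $a_r$. Each new strategy uses polynomial memory and time per move,
until it possibly hands control to an old one.
\end{proposition}

\noindent
We first derive Theorem~\ref{thm:fptas}. Put
\[
  K=\lceil\log_2(30B/\eps)\rceil,\qquad \eta=\frac{\eps}{12(K+1)},\qquad
  H_k=2^k\max(i,\,4nN/\eta).
\]
The strategy $\sigma_\infty$ with $a_r=\lceil g_rH_K\rceil+B$ is an $H_K$-plan
of quality $1+3B/H_K\le1+\eps/10$. Applying Proposition~\ref{prop:halve} $K$
times gives an $H_0$-plan of quality $(1+\eps/10)e^{3K\eta}$, which is at most
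$2$. By Lemmas~\ref{lem:smooth} and~\ref{lem:fin},
$V(r(H_0))\le e^\eta V(r(H_0-n))\le e^\eta\val(r(H_0))$. So the numbers of this
plan satisfy
\[
  a_r\le e^{\eps/10+(3K+1)\eta}\,\val(r(H_0))\le(1+\eps)\val(r(H_0)).
\]
If $H_0=i$, we return $a_q$ and $\sigma_q$. Otherwise $H_0$ is polynomial.
Consider the finite MDP formed by the levels $0,\dots,H_0$ of $\A$, with cost
$1$ per step, stopped on levels $0$ and $H_0$. Stopping in $r(H_0)$ costs $a_r$
if $r\in\Qf$, and $\infty$ otherwise. Its optimal cost $\nu$ from $q(i)$ and an
optimal strategy are computable in polynomial time~\cite{Puterman}. Playing an
optimal strategy of $\A$ in it shows that $\nu\le(1+\eps)\val(q(i))$. We return
$\nu$ and the strategy that plays optimally in the finite MDP and switches to
$\sigma_r$ in $r(H_0)$.
\smallskip

\noindent
\textbf{Proof of Proposition~\ref{prop:halve}.}
Put $\xi=\eta/(4N)$, $s=\lceil\xi H\rceil$, $\tau=\eta/(18BH^2)$ and
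$D=9\xi^{-2}\lceil\log_2(1/\tau)\rceil$. Then $s\le2\xi H\le H/4$, and $D$ is
polynomially bounded. Define
\[
  \phi(x)=\frac1Z\Bigl(1-\frac{x^2}{9H^2}\Bigr)^{D},
\]
where $Z\ge1$ is chosen so that the values of $\phi$ at the integers of $[-s,s]$
sum to~$1$. This polynomial is non-negative on $[-3H,3H]$, and
\begin{equation}\label{eq:kernel}
  \phi(x)\le e^{-D\xi^2/9}\le\tau\quad(s\le|x|\le3H),\qquad
  \sum_{|x|\le3H}\phi(x)\le1+6H\tau .
\end{equation}
Let $I=\{1,\dots,2H-1\}$. Define a distribution $\iota$ on $I$ by
$\iota(c)=\phi(c-H-s)$ for $H\le c\le H+2s$, and $\iota(c)=0$ elsewhere.

The \emph{actions} $\Act(r)$ of a controller state $r$ are its transitions in
$\A'$. A stochastic state has a single action. Let $P(\alpha,d,r)$ be the
probability that action $\alpha$ changes the counter by $d$ and enters~$r$. For
a family of functions $y=(y_\alpha)$ put
\[
  \inflow_y(r,c)=\sum_{\alpha}\ \sum_{d:\ c-d\in I}P(\alpha,d,r)\,y_\alpha(c-d).
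\]
Fix $q\in\Qf$. The variables of the following linear program are the
coefficients of polynomials $y_\alpha$ and $z_r$ of degree at most $2D$.
\begin{gather}
  \textit{minimize}\quad
  \sum_{c\in I}\Bigl(\sum_\alpha y_\alpha(c)+\sum_ra_rz_r(c)\Bigr)
  +\sum_ra_r\,\inflow_y(r,2H)\label{eq:obj}\\
  \text{subject to $y_\alpha(c)\ge0$, $z_r(c)\ge0$ and, for all $r$ and
  $c\in I$,}\notag\\
  m(r,c):=z_r(c)+\sum_{\alpha\in\Act(r)}y_\alpha(c)\ \ge\
  \inflow_y(r,c)+[r=q]\,\iota(c).\label{eq:flow}
\end{gather}
The sign constraints also range over $c\in I$.

\paragraph{A feasible solution gives a strategy.}
The strategy draws a \emph{virtual counter} from $\iota$ and updates it along
with the real one. If the real counter starts at a value at most $H$, it never
exceeds the virtual one. In state $r$ with virtual counter $c\in I$, the
strategy plays $\alpha\in\Act(r)$ with probability $y_\alpha(c)/m(r,c)$. With
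the remaining probability it hands control to the old strategy $\sigma_r$. It
also does so if $m(r,c)=0$ or $c=2H$.

Follow the virtual process until a hand-over or until the virtual counter is
$0$, in which case the real run has terminated. By \eqref{eq:flow} and induction
on $t$, the expected number of visits to $(r,c)$ in the first $t$ steps is at
most $m(r,c)$. So the expected number of uses of $\alpha$ at $c$ is at most
$y_\alpha(c)$. A hand-over at $(r,c)$ has probability at most $z_r(c)$ for
$c\in I$, and at most $\inflow_y(r,2H)$ for $c=2H$. After a hand-over in $r$,
the expected remaining time is at most $a_r$. Hence \eqref{eq:obj} bounds the
expected termination time from every $q(c)$ with $c\le H$.

\paragraph{There is a good feasible solution.}
Run a memoryless optimal strategy of $\A'$ from $q(H+2s)$ until level $0$ or
$2H$ is reached. Let $y^*_\alpha(j)$ be the expected number of uses of $\alpha$
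on level $j$, which is zero for $j\notin I$. Let $x^0_r$ and $x^+_r$ be the
probabilities of stopping in $r(0)$ and $r(2H)$. With
$Y=\sum_{\alpha,j}y^*_\alpha(j)$ and $V^*=V(q(H+2s))$, we have
\begin{equation}\label{eq:cost}
  Y+\sum_rx^+_rV(r(2H))=V^*.
\end{equation}
Counting arrivals and departures gives, for $0\le j\le2H$,
\[
  [j=0]x^0_r+[j=2H]x^+_r+\sum_{\alpha\in\Act(r)}y^*_\alpha(j)
  =\inflow_{y^*}(r,j)+[r=q][j=H+2s].
\]
Define the polynomials
\[
  y_\alpha(c)=\sum_{j\in I}y^*_\alpha(j)\,\phi(c-j+s),\qquad
  z_r(c)=x^0_r\,\phi(c+s)+x^+_r\,\phi(c-2H+s).
\]
They are non-negative on $[0,2H]$. Multiply the counting identity by
$\phi(c-j+s)$ and sum over $j$. This yields
\[
  m(r,c)=\sum_{\alpha,d}P(\alpha,d,r)\,y_\alpha(c-d)+[r=q]\,\phi(c-H-s).
\]
For $c\in I$, dropping non-negative terms on the right gives \eqref{eq:flow}.

By \eqref{eq:kernel},
\begin{gather*}
  \sum_{c\in I}\sum_\alpha y_\alpha(c)\le(1+6H\tau)Y,\qquad
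  \sum_{c\in I}z_r(c)\le(1+6H\tau)x^+_r+2H\tau x^0_r,\\
  \sum_r\inflow_y(r,2H)\le\sum_\alpha y_\alpha(2H-1)\le\tau Y .
\end{gather*}
We have $a_r\le\beta V(r(2H))\le4BH$. Together with \eqref{eq:cost}, this bounds
\eqref{eq:obj} by
\[
  (1+6H\tau)\beta V^*+8BH^2\tau+4BH\tau V^*\le(1+18BH^2\tau)\beta V^*
  =(1+\eta)\beta V^*.
\]
Lemma~\ref{lem:smooth} gives $V^*\le e^{4N\xi}V(q(H))=e^\eta V(q(H))$. Since
$V(q(H))\ge1/\eta$, rounding up costs a factor of at most $1+\eta$. So the
optimum, rounded up to an integer, is at most $e^{3\eta}\beta V(q(H))$. We take
it as the new $a_q$.

\paragraph{The program can be solved in polynomial time.}
There are polynomially many variables, and each constraint has polynomial size.
Sums of a polynomial over an integer interval are computable in polynomial time
from the power-sum formulas. This gives $Z$ and the objective, and lets the
strategy sample from $\iota$ by bisection. For a rational candidate solution,
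the constraints say that polynomially many univariate polynomials of degree at
most $2D$ are non-negative on given integer intervals. Real root isolation finds
a violated constraint, if there is one, in polynomial time. Linear optimization
over a polyhedron with constraints of polynomial size and a polynomial-time
separation algorithm takes polynomial time~\cite[Theorem~6.4.9]{GLS}. \qed

\subsection{Absolute Error in Polynomial Space}\label{sec:pspace}

Now $\A$ is a game. The role of Fact~\ref{fact:top} is taken by the next
proposition, which is proved in Appendix~\ref{app:affine}.

\begin{proposition}\label{prop:affine}
There are rationals $g_q\ge1$ and $b_q\ge0$ $(q\in\Qf)$, of size polynomial in
$\size\A$, such that $U(q,c)=g_qc+b_q$ satisfies $U=\Bell U$ in $\A'$ on all
levels $c\ge1$. In each non-stochastic state, one transition attains the optimum
for all $c\geq 1$.
\end{proposition}

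\noindent
\textbf{Proof of Theorem~\ref{thm:pspace}.}
We can find $\Qf$ and $U$ in polynomial space. Enumerate the sets $R\subseteq Q$
in which every state keeps a transition and only the controller's states lose
any. For each, enumerate the coefficients and transitions allowed by
Proposition~\ref{prop:affine}, and test its conclusion by comparing affine
functions. If $R$ passes, then $U$, extended by $\infty$ outside $R$, is a
supersolution for $\A$, so $R\subseteq\Qf$. Thus $\Qf$ is the largest set that
passes. From now on $U$ is extended by $\infty$.

By Lemma~\ref{lem:bellman}, $U-\max_rb_r\le V\le U$ on $\Qf$. We claim that some
computable integer $B\ge n$ of polynomial size satisfies
\begin{equation}\label{eq:B}
\begin{aligned}
  \val(r(c))&\ge U(r,c)-B&&\text{if $r\in\Qf$ and $c\ge n$,}\\
  \val(r(c))&\le B(c+1)&&\text{if $\val(r(c))<\infty$.}
\end{aligned}
\end{equation}
The first line follows from Lemma~\ref{lem:fin}(b), and so does the second for
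$r\in\Qf$. For $r\notin\Qf$, a finite value requires $c<n$. Let the controller
play optimally. Every move of either player then decreases $\val$ by at least
$1$, and every stochastic configuration has a successor that does so. A path of
such moves repeats no configuration, so it reaches level $0$ or $n$ within $n^2$
steps. Hence $\val(r(c))\le n^2p^{-n^2}+\max_{r'\in\Qf}U(r',n)$, where $p$ is
the least transition probability and empty maxima are $0$. This proves the
claim.

Choose an integer $1/\eta\ge\max(1,4B(i+1)/\eps)$ of polynomial size, and put
$K=B/\eta$. Let $\F$ be the finite set of supersolutions $f$ such that
\begin{itemize}
\item on levels $c\le K$, each entry of $f$ is $\infty$ or a multiple of $\eta$
  in $[0,4B(K+1)+1]$;
\item on levels $c>K$, we have $f=(1+\eta)U$.
\end{itemize}
We show that $\F$ contains a function close to $\val$. The function
$f_0=\min((1+\eta)\val,U)$ is a supersolution. It equals $U$ on levels $c\ge K$.
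Indeed, there $\eta\val\ge\eta c\ge B$, so this follows from \eqref{eq:B} on
$\Qf$ and from Lemma~\ref{lem:fin}(a) elsewhere. The function $f_1=(1+\eta)f_0$
satisfies $f_1\ge\Bell f_1+\eta$. Let $f_2$ be obtained by rounding $f_1$ up to
multiples of $\eta$ on levels $c\le K$. Then
$\Bell f_2\le\Bell f_1+\eta\le f_2$ and $f_2\le(1+\eta)^2\val+\eta$. So
$f_2\in\F$ by \eqref{eq:B}.

The pointwise minimum $f^*$ of $\F$ is a supersolution, and therefore
\[
  \val\le f^*\le(1+\eta)^2\val+\eta .
\]
Thus $\nu=f^*(q,i)$ is finite exactly when $\val(q(i))$ is, and then
$\nu\le\val(q(i))+\eps$.

It remains to compute $f^*(r,c)$ for $c\le K$. To test whether some $f\in\F$ has
$f(r,c)\le\theta$, guess the vectors $f(\cdot,0),\dots,f(\cdot,K)$ in turn,
keeping only three consecutive ones. Check $f\ge\Bell f$ on levels
$1,\dots,K+1$; on higher levels it holds automatically. This takes
nondeterministic polynomial space. Savitch's theorem and binary search give
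$f^*(r,c)$ in polynomial space. By Lemma~\ref{lem:bellman}(a), the strategy that
minimizes $f^*$ has the required properties. \qed

\section{Lower Bounds}

\begin{theorem}\label{thm:hard}
Fix an integer $G\ge1$. Given a fair OC-MDP, a state $q$ and a rational
$\theta$, it is PSPACE-hard to distinguish $\val(q(1))=\theta$ from
$\val(q(1))\ge\theta+G$.
\end{theorem}

\noindent
Finite values are at most exponential by \eqref{eq:B}. So approximation up to a
relative error given in binary is PSPACE-hard too, and
Theorem~\ref{thm:pspace} is tight for both kinds of error.

\begin{theorem}\label{thm:undec}
For each ${\bowtie}\in\{<,\le,=,\ge,>\}$, it is undecidable whether
$\val(q(1))\bowtie\theta$, given a fair OC-MDP, a state $q$ and a rational
$\theta$. This holds even if every strategy has finite expected termination
time.
\end{theorem}

Both proofs pass through an intermediate model. A \emph{countdown system} has a
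finite set $S$, a finite non-empty set $\Delta(s)$ of distributions on $S$ for
each $s\in S$, and a terminal cost $h\colon S\to\mathbb{Q}$. All its numbers are
dyadic rationals. Define
\[
  X_0=h,\qquad X_{t+1}(s)=\min_{\mu\in\Delta(s)}\sum_{s'}\mu(s')X_t(s').
\]
For an initial state $s_0$ and a dyadic $\rho\in(0,1)$, put
$\bar X=(1-\rho)\sum_{t\ge1}\rho^{t-1}X_t(s_0)$.

\begin{lemma}\label{lem:transfer}
Given these data and a positive integer $\Lambda$ such that $\Lambda h$ is
integral, one can compute in polynomial time a fair OC-MDP, a state $q$ and a
rational $\theta_0$ with $\val(q(1))=\theta_0+\Lambda\bar X$. Every strategy has
finite expected termination time from $q(1)$.
\end{lemma}
\begin{proof}
We use two gadgets that leave the counter unchanged. Their deterministic steps
are controller states with one transition.

Let all probabilities, including $\rho$, be multiples of $2^{-\ell}$. A
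\emph{sampler} realizes a given distribution in exactly $\ell$ steps, by
comparing $\ell$ random bits with its partial sums. It has polynomial size,
since it need only remember a prefix of a partial sum or an outcome that is
already determined.

A \emph{delay} has a prescribed non-negative integer as its expected duration.
Waiting for $j\geq 1$ consecutive heads and then taking two more steps has
expected duration $2^{j+1}$. Concatenating such gadgets along a binary
expansion, with deterministic steps for the two lowest bits, gives a delay of
polynomial size.

In a state $s\in S$, the controller selects $\mu\in\Delta(s)$ in one step, and a
sampler draws $s'$ from $\mu$. Then follows a delay of
$\Lambda(2\|h\|_\infty+h(s')-h(s))$. A last step decrements the counter and
enters $s'$. With $L=\ell+2+2\Lambda\|h\|_\infty$, induction on $t$ gives
\[
  \val(s(t))=Lt+\Lambda\bigl(X_t(s)-h(s)\bigr),
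\]
and the optimal choices in $s(t)$ are the minimizers defining $X_t(s)$.

In $q$ we start a \emph{loader}. It runs a sampler and takes one more step. With
probability $\rho$ this step increments the counter and returns to $q$, and
otherwise it enters $s_0$. From $q(1)$, the loader reaches $s_0(t)$ with
probability $(1-\rho)\rho^{t-1}$, after $(\ell+1)t$ steps. So the lemma holds
with $\theta_0=(\ell+1+L)/(1-\rho)-\Lambda h(s_0)$. Under any strategy, the
expected time from $s_0(t)$ is $O(t)$, which gives the last claim. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We use a theorem of Cai and Furst~\cite{CF}. For each language $\mathcal{L}$ in
PSPACE there are a polynomial $p$ and maps
$F_{x,j}\colon\{1,\dots,5\}\to\{1,\dots,5\}$, computable in polynomial time from
$x$ and $j$, such that with $N=2^{p(|x|)}$,
\[
  x\in\mathcal{L}\iff F_{x,N-1}\circ\dots\circ F_{x,0}(1)=1 .
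\]
Fix $x$. Let $\Pi>N+1$ be the product of the first $p(|x|)+2$ primes, and let
$W=\{\mathit{start},1,\dots,5,\mathit{ok}\}$. A pair in $W^2$ is \emph{legal at}
an integer $t$ in exactly the following cases, where $r=t\bmod\Pi$ and
$u\in\{1,\dots,5\}$:
\begin{itemize}
\item $(\mathit{start},1)$ if $r=N+1$, and $(\mathit{start},\mathit{ok})$ if
  $r\ne N+1$;
\item $(u,F_{x,N-r}(u))$ if $2\le r\le N$;
\item $(u,\mathit{ok})$ if $r=1$ and $F_{x,N-1}(u)=1$;
\item $(\mathit{ok},\mathit{ok})$ always.
\end{itemize}
A \emph{legal walk} from $(u,t)$ is a sequence $u=u_t,\dots,u_0$ in $W$ with
each $(u_j,u_{j-1})$ legal at~$j$. If $x\in\mathcal{L}$, there is one from
$(\mathit{start},t)$ for every $t\geq 1$. Otherwise there is none from
$(\mathit{start},N+1)$.

\paragraph{Auditing one step.}
By the Chinese remainder theorem, legality of $(u,v)$ at $t$ can be decided in
polynomial time from the residues of $t$ modulo our primes. So it is decided by
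a polynomial-size circuit of AND and OR gates of fan-in at most two. Its inputs
are all the literals $t\equiv a$ and $t\not\equiv a$ modulo these primes. We
arrange the circuits in layers $0,\dots,d$, with the literals in layer $0$ and
each gate reading the preceding layer. After replacing each $a$ by $a-d-1$, the
output gate $o_{u,v}$ on input $t$ decides legality at $t+d+1$.

Make every node a state of a countdown system. An OR gate chooses one of its
children, and an AND gate moves to a uniformly random child. A literal with
residue $a$ moves to the literal with residue $a-1$ and the same prime and sign.
A node in layer $j$ has terminal cost $0$ if it is true on input $-j$, and $1$
otherwise. By induction on $t$, a node in layer $j$ has $X_t=0$ if it is true on
input $t-j$, and $X_t\ge2^{-j}$ otherwise. In particular, $X_{t-1}(o_{u,v})=0$
if $(u,v)$ is legal at $t$, and $X_{t-1}(o_{u,v})\ge2^{-d}$ otherwise.

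\paragraph{Auditing rarely.}
Add the states $W$ with terminal cost $0$, and put $\gamma=1/(4N)$. For all
$u,v\in W$, the set $\Delta(u)$ contains the distribution that moves to
$o_{u,v}$ with probability $\gamma$ and to $v$ otherwise. All $X_t$ are
non-negative. If there is a legal walk from $(u,t)$, then $X_t(u)=0$. If there
is none, then
\[
  X_t(u)\ge\gamma(1-\gamma)^{t-1}2^{-d}.
\]
This follows by induction on $t$: each choice $v$ is either illegal at $t$, or
admits no legal walk from $(v,t-1)$.

Take $s_0=\mathit{start}$ and $\rho=1-\gamma$. If $x\in\mathcal{L}$, then
$\bar X=0$. Otherwise the term $t=N+1$ gives
$\bar X\ge\gamma^2(1-\gamma)^{2N}2^{-d}\ge\gamma^22^{-d-1}$.
Lemma~\ref{lem:transfer} with $\Lambda=2^{d+1}G/\gamma^2$ completes the
reduction. \qed

\subsection{Proof of Theorem~\ref{thm:undec}}\label{sec:undec}

Consider a deterministic two-counter machine, started with empty counters, with
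two halting instructions \emph{yes} and \emph{no}. It is undecidable whether it
reaches a given one of them, and whether it halts at all~\cite{Minsky}. We
construct an OC-MDP and a rational $\theta$ such that
\begin{equation}\label{eq:three}
  \val(q(1))\ \begin{cases}
   <\theta&\text{if the machine reaches \emph{yes},}\\
   >\theta&\text{if the machine reaches \emph{no},}\\
   =\theta&\text{if it does not halt.}\end{cases}
\end{equation}
This proves all five cases of the theorem.

Following Minsky~\cite{Minsky} and Conway~\cite{Conway}, assign a distinct prime
$p_I\ge5$ to each instruction $I$, and encode the configuration $(I,c_1,c_2)$ by
$p_I2^{c_1}3^{c_2}$. Halting configurations repeat forever. Let $k_0,k_1,\dots$
be the codes along the computation, and let $m=6\prod_Ip_I$. The residue
$r=k_j\bmod m$ determines the instruction and the results of both zero tests. So
we can compute positive integers $b_0,\dots,b_{m-1}$ with
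\[
  m\,k_{j+1}=b_r\,k_j\qquad\text{whenever }k_j\equiv r\pmod m .
\]
Let $\chi_r$ be $1$ for residues of \emph{yes}-configurations, $-1$ for residues
of \emph{no}-configurations, and $0$ otherwise. Put
\[
  \Gamma=2^{m+3},\qquad M=16\Gamma,\qquad \zeta=\frac1{4M},\qquad
  \lambda=\zeta^m,\qquad\rho=\lambda M\le\tfrac14 .
\]

\paragraph{A piecewise linear orbit.}
Divide the times $t=0,1,\dots$ into consecutive phases of lengths
$k_0,k_1,\dots$ Phase $j$ ends at time $t_j=k_0+\dots+k_j-1$. We call this time
an \emph{event of type} $k_j\bmod m$. If $t$ is the $i$-th time of phase $j$,
where $1\le i\le k_j$, let $y_t\in[0,1]^{3m+2}$ have the coordinates
\[
  e=1,\quad u=2^{-m(k_j-i)},\quad s_r=[i\equiv r\ (\mathrm{mod}\ m)],\quad
  v_r=2^{-b_ri},\quad w_r=\zeta^{b_ri},
\]
with $r$ ranging over the residues modulo $m$. At the event $t_j$, of type $r$,
\begin{equation}\label{eq:event}
  v_r=2^{-mk_{j+1}},\qquad w_r=\lambda^{k_{j+1}} .
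\end{equation}
Define linear maps $A$ and $A_r$ by listing the new coordinates:
\[
\begin{array}{c|ccccc}
   &\ e\ &\ u\ &\ s_a\ &\ v_a\ &\ w_a\\\hline
  A&e&2^mu&s_{a-1}&2^{-b_a}v_a&\zeta^{b_a}w_a\\
  A_r&e&\ 2^mv_r\ &\ [a=1]\,e\ &\ 2^{-b_a}e\ &\ \zeta^{b_a}e
\end{array}
\]
By \eqref{eq:event}, $y_{t+1}=A_ry_t$ if $t$ is an event of type $r$. If $t$ is
not an event, then $y_{t+1}=Ay_t$. Consider also the linear forms
\[
  \mathit{guard}_r=3e-2u-s_r,\qquad \mathit{price}_r=(1+\chi_r/4)\,e-w_r .
\]
We have $\mathit{guard}_r(y_t)=0$ at events of type $r$, and
$\mathit{guard}_r(y_t)\ge1$ at all other times. Always
$\mathit{price}_r(y_t)\in[1/4,5/4]$.

Let $c_t=\mathit{price}_r(y_t)$ if $t$ is an event of type $r$, and $c_t=0$ if
$t$ is not an event. Since $t_{j+1}=t_j+k_{j+1}$, equation \eqref{eq:event}
makes the discounted prices telescope:
\begin{equation}\label{eq:telescope}
  \sum_{t\ge0}\lambda^tc_t
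  =\sum_{j\ge0}\bigl(\lambda^{t_j}-\lambda^{t_{j+1}}\bigr)+E
  =\lambda^{k_0-1}+E,\qquad
  E=\frac14\sum_{j\ge0}\lambda^{t_j}\chi_{k_j\bmod m}.
\end{equation}
The number $E$ is positive, negative or zero according as the machine reaches
\emph{yes}, reaches \emph{no}, or does not halt.

\paragraph{The orbit as value iteration.}
Let $f$ range over the zero form, the coordinate forms and their negatives. The
\emph{options} of $f$ are the linear forms
\[
  f\circ A\qquad\text{and}\qquad
  f\circ A_r+\Gamma\,\mathit{price}_r-2\Gamma\,\mathit{guard}_r\quad(0\le r<m).
\]
We claim that
\begin{equation}\label{eq:max}
  \max\{\,o(y_t): o\text{ is an option of }f\,\}=f(y_{t+1})+\Gamma c_t .
\end{equation}
Indeed, $|f(Ay_t)|$ and $|f(A_ry_t)|$ are at most $2^m=\Gamma/8$. An option whose
guard is at least $1$ has value at most $\Gamma/8+5\Gamma/4-2\Gamma<-\Gamma/8$,
so it loses to $f\circ A$. An option whose guard is $0$ has value at least
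$-\Gamma/8+\Gamma/4=\Gamma/8$, so it attains the maximum. This proves
\eqref{eq:max}.

The countdown system has a state $\langle f\rangle$ for each $f$, with terminal
cost $-f(y_0)$. Write an option as $o=\sum_{f'}\kappa_{f'}f'$, where $f'$ ranges
over the signed coordinate forms, $\kappa_{f'}\ge0$, and at most one sign of
each coordinate is used. The coefficients are dyadic, and their sum is at most
$\Gamma/8+3\Gamma+12\Gamma\le M$. For each option $o$ of $f$, the set
$\Delta(\langle f\rangle)$ contains the distribution that gives probability
$\kappa_{f'}/M$ to each $\langle f'\rangle$ and the rest to $\langle0\rangle$.

Define the offset by $Z_0=0$ and $Z_{t+1}=MZ_t+\Gamma c_t$. Then
\begin{equation}\label{eq:sim}
  X_t(\langle f\rangle)=-M^{-t}\bigl(Z_t+f(y_t)\bigr).
\end{equation}
This holds for $t=0$. If it holds for $t$, the average of $X_t$ under the
distribution of $o$ is $-M^{-t-1}(MZ_t+o(y_t))$. Minimizing over $o$ and using
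\eqref{eq:max} gives \eqref{eq:sim} for $t+1$.

Take $s_0=\langle0\rangle$. Since $Z_t=O(M^t)$ and $\lambda M=\rho<1$, the
series $\sum_t\lambda^tZ_t$ converges. The recurrence for $Z_t$ gives
$(1-\rho)\sum_t\lambda^tZ_t=\lambda\Gamma\sum_t\lambda^tc_t$. By \eqref{eq:sim}
and \eqref{eq:telescope},
\[
  \bar X=-\frac{1-\rho}{\rho}\sum_{t\ge1}\lambda^tZ_t
  =-\frac{\Gamma}{M}\sum_{t\ge0}\lambda^tc_t
  =-\frac{\lambda^{k_0-1}+E}{16}.
\]
Apply Lemma~\ref{lem:transfer} with any admissible $\Lambda$, and put
$\theta=\theta_0-\Lambda\lambda^{k_0-1}/16$. Then
$\val(q(1))=\theta-\Lambda E/16$, which is \eqref{eq:three}. \qed

\begin{corollary}\label{cor:more}
\begin{enumerate}
\item[(a)] No algorithm, given an OC-MDP and a configuration of finite value,
  outputs an optimal first move for minimizing the expected termination time.
\item[(b)] Some fair OC-MDP has no optimal strategy for this objective whose
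  choices are eventually periodic in the counter value.
\item[(c)] The five threshold problems of Theorem~\ref{thm:undec} are also
  undecidable for the maximal and for the minimal probability of termination in
  OC-MDPs.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) We have $\theta>1$, because $h(s_0)=0$ and $L\ge2\Lambda$. Add a controller
state that chooses between $q$ and a state that decrements with probability
$1/\theta$ and otherwise loops. By \eqref{eq:three}, an optimal first move on
level $1$ separates the machines that reach \emph{yes} from those that reach
\emph{no}. These two sets are recursively inseparable.

(b) Take a machine that increments a counter forever, so that $k_j\to\infty$.
The loader enters $\langle0\rangle$ on every positive level with positive
probability. The options of the zero form have a unique maximizer at every time.
So on level $t+1$, an optimal strategy must choose the option $0\circ A$ exactly
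when $t$ is not an event. The gaps between events tend to infinity.

(c) Put $\tilde h=3\pm h$, with sign $+$ for the minimal and $-$ for the maximal
probability. Then $2\le\tilde h\le4$. In Lemma~\ref{lem:transfer}, replace the
delay between $s$ and $s'$ by a step that continues with probability
$\tilde h(s')/(2\tilde h(s))$, and otherwise enters a sink that never changes
the counter. By induction, the optimal termination probability from $s(t)$ is
$2^{-t}(3\pm X_t(s))/\tilde h(s)$. Run the loader with $2\rho$ in place of
$\rho$. The optimal termination probability from $q(1)$ is then
$\frac{1-2\rho}{6(1-\rho)}(3\pm\bar X)$. This is a known non-constant affine
function of $E$ with rational coefficients. \qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMNR} M.~Ajdar\'ow, J.~C.~A.~Main, P.~Novotn\'y, M.~Randour.
Taming infinity one chunk at a time: concisely represented strategies in
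one-counter MDPs. ICALP 2025. arXiv:2503.00788.
\bibitem{AKM} E.~Allender, A.~Krebs, P.~McKenzie.
Better complexity bounds for cost register automata. MFCS 2017.
\bibitem{BKNPS} N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A.~P\'erez,
M.~Shirmohammadi. On the complexity of value iteration. ICALP 2019.
arXiv:1807.04920.
\bibitem{BBEK} T.~Br\'azdil, V.~Bro\v{z}ek, K.~Etessami, A.~Ku\v{c}era.
Approximating the termination value of one-counter MDPs and stochastic games.
Information and Computation 222, 2013.
\bibitem{BBEKW} T.~Br\'azdil, V.~Bro\v{z}ek, K.~Etessami, A.~Ku\v{c}era,
D.~Wojtczak. One-counter Markov decision processes. SODA 2010, 863--874.
\bibitem{BKNW} T.~Br\'azdil, A.~Ku\v{c}era, P.~Novotn\'y, D.~Wojtczak.
Minimizing expected termination time in one-counter Markov decision processes.
ICALP 2012. Full version: arXiv:1205.1473.
\bibitem{CF} J.-Y.~Cai, M.~Furst. PSPACE survives constant-width bottlenecks.
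International Journal of Foundations of Computer Science 2(1):67--76, 1991.
\bibitem{Conway} J.~H.~Conway. Unpredictable iterations. Proceedings of the
Number Theory Conference, Boulder, 1972, 49--52.
\bibitem{GL} S.~G\"oller, M.~Lohrey. Branching-time model checking of
one-counter processes. STACS 2010. arXiv:0909.1102.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. Geometric Algorithms
and Combinatorial Optimization. Springer, 1988.
\bibitem{GLMOW} Q.~Guilmant, F.~Luca, R.~Mayr, J.~Ouaknine, J.~Worrell.
On periodic and aperiodic optimal strategies in solvency games.
arXiv:2609.19438, 2026.
\bibitem{Kohlberg} E.~Kohlberg. Invariant half-lines of nonexpansive
piecewise-linear transformations. Mathematics of Operations Research
5(3):366--372, 1980.
\bibitem{Minsky} M.~Minsky. Computation: Finite and Infinite Machines.
Prentice-Hall, 1967.
\bibitem{PB} J.~Piribauer, C.~Baier. Positivity-hardness results on Markov
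decision processes. TheoretiCS 3, Article~9, 2024. arXiv:2302.13675.
\bibitem{Puterman} M.~L.~Puterman. Markov Decision Processes. Wiley, 1994.
\bibitem{SS} P.~J.~Schweitzer, A.~Seidmann. Generalized polynomial
approximations in Markovian decision processes. Journal of Mathematical Analysis
and Applications 110(2):568--582, 1985.
\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:affine}}\label{app:affine}

We work in $\A'$, where all values are finite, and assume $\Qf\neq\emptyset$.

\paragraph{The controller can enforce a negative drift.}
The map $\Phi(y)_q=\opt_{(q,d,r)}(d+y_r)$ on $\mathbb{R}^{\Qf}$ is piecewise
affine and non-expansive in the maximum norm. By Kohlberg's
theorem~\cite{Kohlberg}, every such map has an invariant half-line: there are
vectors $v,z$ with $\Phi(z+tv)=z+(t+1)v$ for all $t\ge0$. Let $x=\max_qv_q$ and
$R=\{q:v_q=x\}$. For $q\in R$ and all $t\ge0$,
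\[
  \opt_{(q,d,r)}\bigl(d+z_r+t(v_r-x)\bigr)=z_q+x .
\]
Let $t\to\infty$. A stochastic state in $R$ has all its successors in $R$, and
$d+z_r$ averages to $z_q+x$. A controller state in $R$ has all its successors in
$R$, and $d+z_r\ge z_q+x$ for each transition. An adversary state in $R$ has a
transition into $R$ with $d+z_r=z_q+x$. Let the adversary use these transitions.

Suppose that $x\ge0$. From $q(c)$ with $q\in R$, the counter plus $z$ of the
current state is then a submartingale with bounded differences. If
$\E T<\infty$, optional stopping gives $c+z_q\le\max_rz_r$. This fails for large
$c$, contradicting the finiteness of $V$. Hence $x<0$, and $t=0$ gives
$\Phi(z)\le z+x$.

\paragraph{Discounting by the counter change.}
For $0<\alpha<1$, consider the monotone map
\[
  \Phi_\alpha(u)_q=1+\opt_{(q,d,r)}(1+\alpha d)\,u_r .
\]
The constant vector $\underline u=1/\alpha$ satisfies
$\Phi_\alpha(\underline u)\ge\underline u$. Let $C=\max(2,2/|x|)$ and
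$\overline u_q=C(1/\alpha+z_q)$. Then
\[
  \Phi_\alpha(\overline u)_q\le1+C/\alpha+C(z_q+x)+C\alpha\|z\|_\infty
  \le\overline u_q-1+C\alpha\|z\|_\infty .
\]
For small $\alpha$ we thus have $\Phi_\alpha(\overline u)\le\overline u$ and
$\underline u\le\overline u$. By Tarski's theorem, $\Phi_\alpha$ has a fixed
point $u(\alpha)$ between $\underline u$ and $\overline u$.

Choose a sequence $\alpha\to0$ along which the same transition attains the
optimum in each non-stochastic state. Along it,
$u(\alpha)=\mathbf 1+P_\alpha u(\alpha)$ for a non-negative matrix $P_\alpha$
whose entries are fixed affine functions of $\alpha$. Since $u(\alpha)>0$ and
$P_\alpha u(\alpha)<u(\alpha)$, the spectral radius of $P_\alpha$ is less
than~$1$. So $u(\alpha)=(I-P_\alpha)^{-1}\mathbf 1$. By Cramer's rule, each
coordinate is a quotient of two fixed integer polynomials of degree at most $n$,
with coefficients of size polynomial in $\size\A$. The bounds $\underline u$ and
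$\overline u$ give
\[
  u(\alpha)=g/\alpha+b'+O(\alpha),\qquad g\ge1 .
\]
The entries of $g$ and $b'$ are determined by the two lowest-order coefficients
of the numerators and denominators. They are therefore rationals of polynomial
size.

\paragraph{The affine solution.}
We have $(1+\alpha d)u_r(\alpha)=g_r/\alpha+(dg_r+b'_r)+O(\alpha)$. Compare
coefficients in $u(\alpha)=\Phi_\alpha(u(\alpha))$. In a non-stochastic state
$q$, the chosen transition optimizes the pair $(g_r,\,dg_r+b'_r)$
lexicographically, and satisfies
\[
  g_q=g_r,\qquad b'_q=1+dg_r+b'_r .
\]
In a stochastic state, these two equations hold with the right-hand sides
averaged.

Put $W(q,c)=g_qc+b'_q$, so that $W(r,c+d)=g_rc+(dg_r+b'_r)$. There is an integer
$c_0\geq 0$ of polynomial size such that, for $c\ge c_0$, the order of these
numbers agrees with the lexicographic order of the pairs. Hence $W=\Bell W$ on
all levels $c>c_0$, with the optimum attained by the chosen transitions. The
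function $U(q,c)=W(q,c+c_0)-\min_rW(r,c_0)$ has all the required
properties. \qed

\end{document}
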